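# Heat asymptotics for the Stokes operator and the buckling problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat traces of the Stokes operator with no-slip boundary conditions and of the clamped buckling problem on a compact Riemannian manifold with smooth boundary. We show that both have complete asymptotic series. We determine the curvature coefficient $a_2$ in every dimension, the coefficient $a_3$ in every dimension $m\ge3$, and the first logarithmic coefficient. In particular, the Stokes spectrum of a plane domain determines its number of holes.

Subject Code: Primary 58J50; Secondary 35P20, 76D07.

Let $M$ be a compact connected Riemannian manifold of dimension $m\ge 2$ with smooth non-empty boundary $\Sigma$, and let $\Delta=d\delta+\delta d$. The Stokes problem for a 1-form $u$ and the buckling problem for a function $\phi$ are

$$\Delta u+dp=\lambda u,\quad \delta u=0,\quad u|_\Sigma=0;\qquad\qquad \Delta^2\phi=\lambda\Delta\phi,\quad \phi|_\Sigma=\partial_m\phi|_\Sigma=0 .$$

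Their eigenvalues are the min-max values of $\|du\|^2/\|u\|^2$ on $\mathcal V:=\{u\in H^1_0(T^*M):\delta u=0\}$ and of $\|\Delta\phi\|^2/\|d\phi\|^2$ on $H^2_0(M)$. Let $Z_S(t)$ and $Z_B(t)$ be the two sums $\sum e^{-t\lambda}$.

The Stokes eigenvalues are the decay rates of a viscous incompressible fluid in a container, and the buckling eigenvalues are the critical loads of a clamped plate. Kac's question asks what geometry they reveal. The classical formulas for heat coefficients do not apply, because both problems are non-local when viewed as second order problems.

The leading terms are known from work of Métivier [Me] and Babenko [Ba] for the Stokes problem, and of Grubb [G1] for the buckling problem. Pseudodifferential descriptions of the Stokes operator appear in [Ko, GSo]. Buoso, Luzzini, Provenzano and Stubbe [BLPS] conjectured a second term for the buckling counting function and verified it on balls. Its Laplace transform is the term $a_1(B)$ below. Liu [L1] stated a two-term formula for $Z_S$, whose second coefficient is $m-1$ times the Dirichlet one, and proposed a three-term formula in [L2]. That second coefficient already fails on the disc, as we show after Corollary 2. A related discrepancy in elasticity is discussed in [CFLV]. To our knowledge, the curvature terms have not been correctly determined before.

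Our method is the one Gilkey and Kirsten [GK] used for spectral boundary conditions, following [DGK]. Although the problem is non-local, its first coefficients are local. Invariance theory reduces them to a few constants depending on $m$, and these are found from special cases.

Put $n:=m-1$. Let $e_m$ be the inward unit normal, let $a,b$ index an orthonormal frame of $T\Sigma$, and sum over repeated indices. Let $L_{ab}$ be the second fundamental form, with $L_{ab}=\delta_{ab}$ on the unit ball. Let $\tau$ and $\tau_\Sigma$ be the scalar curvatures of $M$ and $\Sigma$. Let $\Lambda$ be the Dirichlet-to-Neumann operator for harmonic functions; its negative powers are set equal to zero on the constants. For a classical pseudodifferential operator $A$ on $\Sigma$, let $\operatorname{res}A:=(2\pi)^{-n}\int_\Sigma\int_{|\xi|=1}a_{-n}$ be the non-commutative residue. As in [GK], set

$$\beta=\beta(m):=\frac{\Gamma(m/2)}{\sqrt\pi\,\Gamma((m+1)/2)}.$$

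For $m\ge3$ define

$$\begin{aligned}
\mathcal A&:=-\tfrac1{384}\,(16\tau-8\,\mathrm{Ric}_{mm}+7L_{aa}L_{bb}-10L_{ab}L_{ab}),\\
\mathcal C&:=\tfrac{\beta}{24(m-2)}\Big(2(m-1)(2\,\mathrm{Ric}_{mm}-\tau)-\tfrac{4m^2-m-2}{m+1}L_{aa}L_{bb}+\tfrac{4m^2+2m-8}{m+1}L_{ab}L_{ab}\Big),\\
\mathcal D&:=\tfrac1{4(m-1)}\,(L_{aa}L_{bb}-L_{ab}L_{ab}-\mathrm{Ric}_{mm}).
\end{aligned}$$

**Theorem 1.** *As $t\downarrow0$ there are complete asymptotic series*

$$Z_S(t)\sim 1+\sum_{k\ge0}a_k(S)t^{(k-m)/2}+\sum_{k\ge1}a_k'(S)t^{k/2}\log t,$$

$$Z_B(t)\sim \sum_{k\ge0}a_k(B)t^{(k-m)/2}+\sum_{k\ge1}a_k'(B)t^{k/2}\log t .$$

*For $k\le m$ the $a_k$ are integrals of local invariants. Moreover:*

1. $a_0(S)=(4\pi)^{-m/2}(m-1)\operatorname{vol}M$ *and* $a_0(B)=(4\pi)^{-m/2}\operatorname{vol}M$.

2. $a_1(S)=-\frac14(4\pi)^{-n/2}(m-1+2\beta)\operatorname{vol}\Sigma$ *and* $a_1(B)=-\frac14(4\pi)^{-n/2}(1+2\beta)\operatorname{vol}\Sigma$.

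3. $a_2(S)=(4\pi)^{-m/2}\big\{\frac{m-7}6\int_M\tau+\big(\frac{m-1}3-\frac1{m-1}+\frac{\pi\beta}2\big)\int_\Sigma L_{aa}\big\}$ *and*

   $a_2(B)=(4\pi)^{-m/2}\big\{\frac16\int_M\tau+\big(\frac13+\frac1{m-1}+\frac{\pi\beta}2\big)\int_\Sigma L_{aa}\big\}$.

4. *If $m\ge3$, then* $a_3(S)=(4\pi)^{-n/2}\int_\Sigma\big\{(m-1)\mathcal A+\mathcal C+\mathcal D+\frac14\tau+\frac\beta2\mathrm{Ric}_{mm}\big\}$ *and*

   $a_3(B)=(4\pi)^{-n/2}\int_\Sigma\{\mathcal A+\mathcal C-\mathcal D\}$.

5. $a_1'(S)=-\frac1{2\sqrt\pi}\operatorname{res}(\Delta_\Sigma\Lambda^{-1})$ *and* $a_1'(B)=-\frac1{2\sqrt\pi}\operatorname{res}\Lambda$. *Both are non-zero for $M=[0,1]\times S^3$.*

**Corollary 2.** *Let $M$ be a smooth bounded domain in $\mathbb R^m$.*

1. *Each spectrum determines $\operatorname{vol}M$, $\operatorname{vol}\Sigma$ and $\int_\Sigma L_{aa}$. Each determines whether $M$ is a ball.*
2. *If $m=2$ and $M$ has $b$ holes, the constant terms of $Z_S$ and $Z_B$ are $(7-b)/6$ and $7(1-b)/6$. Thus each spectrum determines $b$.*
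3. *Let $m=3$ and $W:=\int_\Sigma(k_1-k_2)^2$, where $k_1,k_2$ are the principal curvatures. The constant terms of $Z_S$ and $Z_B$ are*
$$1+\frac{W}{128\pi}-\frac{\chi(\Sigma)}{24}\qquad\text{and}\qquad\frac{3W}{512\pi}-\frac{9\chi(\Sigma)}{32}.$$
*The two spectra together determine $W$ and $\chi(\Sigma)$. If $\Sigma$ is connected, each spectrum alone bounds $W$ and the genus.*

The unit disc gives an independent check. Its Stokes eigenvalues are the squares of the positive zeros of $J_{|\ell|+1}$, $\ell\in\mathbb Z$. The zeros of $J_\nu$ contribute $(4\pi t)^{-1/2}-\frac{2\nu+1}4+o(1)$ to the trace. Removing those of $J_0$ and $J_1$ from the Dirichlet trace gives

$$Z_S(t)=\frac1{4t}-\Big(\frac{\sqrt\pi}4+\frac1{\sqrt\pi}\Big)t^{-1/2}+\frac76+o(1).$$

This agrees with Theorem 1. The term $1/\sqrt\pi$ is missing from the formula of [L1].

We prove Theorem 1 by comparison with Dirichlet problems. For $p=0,1$, let $D_p$ be the Dirichlet realization of $\Delta$ on $p$-forms, and let $Z_p$ be its heat trace. Both operators are strictly positive; for $p=1$ this follows from unique continuation.

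By [BG], the Dirichlet heat trace of $\nabla^*\nabla-E$ on a bundle of rank $\nu$ has a complete series in the powers $t^{(k-m)/2}$ with local coefficients, and

$$\begin{gathered}
a_0=(4\pi)^{-m/2}\nu\operatorname{vol}M,\qquad a_1=-\tfrac14(4\pi)^{-n/2}\nu\operatorname{vol}\Sigma,\\
a_2=(4\pi)^{-m/2}\Big\{\int_M(\operatorname{Tr}E+\tfrac\nu6\tau)+\tfrac\nu3\int_\Sigma L_{aa}\Big\},\qquad
a_3=(4\pi)^{-n/2}\int_\Sigma(\nu\mathcal A-\tfrac14\operatorname{Tr}E).
\end{gathered}\tag{1}$$

For $D_1$ we have $\nu=m$ and $\operatorname{Tr}E=-\tau$. It remains to study

$$T_S:=Z_S-1-Z_1+Z_0,\qquad T_B:=Z_B-Z_0 .$$

**Lemma 3.** *Each of $T_S$ and $T_B$ has a complete series $\sum_{j\ge0}b_jt^{(j-n)/2}+\sum_{k\ge1}b_k't^{k/2}\log t$. The coefficient $b_1'$ is the one given in Theorem 1 (5). For $j\le n$, $b_j$ is the integral over $\Sigma$ of a local invariant. For each problem there are constants $c_i=c_i(m)$ such that*

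$$b_0=(4\pi)^{-n/2}c_0\operatorname{vol}\Sigma,\qquad b_1=(4\pi)^{-n/2}c_1\int_\Sigma L_{aa},$$

$$b_2=(4\pi)^{-n/2}\int_\Sigma\{c_2\tau_\Sigma+c_3\mathrm{Ric}_{mm}+c_4L_{aa}L_{bb}+c_5L_{ab}L_{ab}\}\quad(m\ge3).$$

The proof needs two technical lemmas. The first moves the problem to the boundary.

For $z\notin(-\infty,0)$, let $K_p(z)\varphi$ be the $p$-form $w$ with $(\Delta+z)w=0$ and full boundary value $\varphi$. Put

$$\Lambda_p(z)\varphi:=-\nabla_mK_p(z)\varphi|_\Sigma,\qquad B_p(z):=z^{-1}(\Lambda_p(z)-\Lambda_p(0)).$$

Thus $\Lambda=\Lambda_0(0)$. The role of such differences in the buckling problem goes back to the theory of the Krein extension; see [G1, Fr]. Green's formula gives

$$B_p(z)=K_p(0)^*K_p(z)=K_p(0)^*\{I-z(D_p+z)^{-1}\}K_p(0).\tag2$$

Let $\Pi$ be the projection of $L^2(\Sigma)$ on the constants. Define

$$G\varphi:=d_\Sigma\varphi-(\Lambda\varphi)\,dx^m,\qquad C:=G\Lambda^{-1/2},\qquad F(z):=C^*B_1(z)C .$$

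Since $dK_0(0)=K_1(0)G$ and $\|dK_0(0)\varphi\|^2=(\Lambda\varphi,\varphi)$, we have $F(0)=I-\Pi$. We shall study the scalar operators

$$Y_1(z):=B_0(z),\qquad Y_2(z):=z^{-1}(F(0)-F(z))+(1+z)^{-1}\Pi .$$

Fix an integer $N>m$ and put $J_Y(z):=\operatorname{Tr}\partial_z^N(Y^{-1}\partial_zY)$. For $T(t)=\sum\pm e^{-t\lambda}$ put $\widehat T(z):=\sum\pm\partial_z^N(\lambda+z)^{-1}$.

**Lemma 4.**

1. *$J_{Y_1}$ is the transform $\widehat T$ of $T=Z_B-Z_0$, and $J_{Y_2}$ is that of $T=Z_S+Z_B-Z_1-e^{-t}$.*
2. *Let $\mathcal M(z)\varphi:=-z^{-1}(\delta K_1(z)G\varphi)|_\Sigma$. Then $Y_2=\Lambda^{-1/2}B_0\mathcal M\Lambda^{-1/2}+(1+z)^{-1}\Pi$.*

**Proof.** Let $\mathcal G\ge0$ be an operator on a Hilbert space $X_0$, with $\mathcal G^{N+1}$ of trace class. Let $X$ be a closed subspace, let $\mathcal G_X$ be the compression of $\mathcal G$ to $X$, and let $A(z)$ be the compression of $(I+z\mathcal G)^{-1}$ to $X^\perp$. Then $A(z)$ is invertible, and its inverse is the Schur complement of $I+z\mathcal G_X$ in $I+z\mathcal G$.

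If $\mathcal G$ has finite rank, then $\det(I+z\mathcal G_X)=\det(I+z\mathcal G)\det A(z)$. Take logarithms and differentiate $N+1$ times. Every resulting term contains $N+1$ factors $\mathcal G$, so the identity extends to general $\mathcal G$ by approximation in the Schatten norm. Hence

$$J_A(z)=\sum_\mu\partial_z^N(\mu+z)^{-1}-\sum_\lambda\partial_z^N(\lambda+z)^{-1},\tag3$$

where $1/\mu$ and $1/\lambda$ are the non-zero eigenvalues of $\mathcal G_X$ and $\mathcal G$.

First take $X_0=L^2(M)$, $\mathcal G=D_0^{-1}$ and $X=\Delta H^2_0$. Since $(\mathcal G\Delta\phi,\Delta\phi)=\|d\phi\|^2$, the $\mu$ are the buckling eigenvalues. The space $X^\perp$ is the space $\mathcal H$ of harmonic $L^2$ functions, in which $K_0(0)C^\infty(\Sigma)$ is dense. By (2), the unitary map $K_0(0)Y_1(0)^{-1/2}$ identifies $A(z)$ with $Y_1(0)^{-1/2}Y_1(z)Y_1(0)^{-1/2}$. These operators are pseudodifferential, as recalled below. Cyclicity of the trace therefore gives $J_A=J_{Y_1}$.

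Next take $X_0=H^1_0(T^*M)$ with norm squared $\|du\|^2+\|\delta u\|^2$. Let $\mathcal G=D_1^{-1}$ and $X=\{u:\delta u\perp\mathcal H\}$. If $u\in X$, then $\delta u=\Delta\phi$ with $\phi\in H^2_0$, so $X=\mathcal V\oplus dH^2_0$. This sum is orthogonal both in $X_0$ and in $L^2$. The $\mu$ are therefore the Stokes and buckling eigenvalues taken together.

Since $(u,\mathcal G\,dp)_{X_0}=(\delta u,p)$, the forms $\mathcal G\,dp$ with $p$ smooth and harmonic are dense in $X^\perp$. Moreover

$$((I+z\mathcal G)^{-1}\mathcal G\,dp,\ \mathcal G\,dp')_{X_0}=((D_1+z)^{-1}dp,\ dp').$$

For $p=K_0(0)\Lambda^{-1/2}\varphi$ and $p'=K_0(0)\Lambda^{-1/2}\varphi'$, with $\varphi,\varphi'$ orthogonal to the constants, (2) shows that this equals $(Y_2(z)\varphi,\varphi')$. As before, $J_A$ is then the function $J$ of the restriction of $Y_2$ to the complement of the constants. The constants contribute $-\partial_z^N(1+z)^{-1}$. This proves assertion (1).

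For assertion (2), let $p=K_0(0)\varphi$ and $p'=K_0(0)\varphi'$. Put $u:=(D_1+z)^{-1}dp=z^{-1}(dp-K_1(z)G\varphi)$. Then $(\Delta+z)\delta u=0$, so $\delta u=K_0(z)\mathcal M\varphi$. By (2), $(u,dp')=(\delta u,p')=(B_0\mathcal M\varphi,\varphi')$. ∎

The second lemma concerns symbols. Write $\kappa=\sqrt z$ and $\sigma=\langle\xi\rangle+|\kappa|$. All families are holomorphic in $z$, and all estimates are uniform in each sector $|\arg z|\le\theta<\pi$. Let $r(y,\xi)$ be smooth, positive, and equal to the Riemannian length of $\xi$ for $|\xi|\ge1$. Put $\rho=(r^2+z)^{1/2}$.

We use the following standard fact [BFK, G2, LU]. The operator $\Lambda_p(z)$ is a classical parameter-dependent operator of order 1. Its symbol has an expansion $\sum_j\lambda_{1-j}$ into terms homogeneous in $(\xi,\kappa)$, with $\lambda_1=\rho I$. The remainder after $J$ terms is $O(\sigma^{1-J})$, each $\partial_\xi$ gains $\sigma^{-1}$, and each $\partial_z$ gains $\sigma^{-2}$. The terms are computed by a Riccati recursion. For $j\ge1$, $\lambda_{1-j}$ is a polynomial in $\xi$ and $\rho^{-1}$ whose coefficients have weight $j$ in the derivatives of the metric.

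We need a larger class of symbols. It is a version of the calculus of Grubb and Seeley [GS]; see also [Se]. For $a\in\mathbb R$ and $b\in\mathbb Z$, we say that $p\in T^{a,b}$ if the following two conditions hold.

- **(T1)** $|\partial_y^\alpha\partial_\xi^\gamma\partial_z^lp|\le C\langle\xi\rangle^{a-|\gamma|}\sigma^{b-2l}$.
- **(T2)** There are symbols $p^{(k)}(y,\xi)$ of order $a+k$ such that, for $|\kappa|\ge\langle\xi\rangle$ and every $K$,
$$p=\sum_{k<K}\kappa^{b-k}p^{(k)}+O(\langle\xi\rangle^{a+K}|\kappa|^{b-K}).$$
The error bound persists under $\partial_y$, $\kappa\partial_\kappa$ and $\langle\xi\rangle\partial_\xi$.

Call $p$ *polyhomogeneous* if $p-\sum_{j<J}p_j\in T^{a-J,b}$ for all $J$, where $p_j\in T^{a-j,b}$ is homogeneous of degree $a+b-j$ in $(\xi,\kappa)$ for $|\xi|\ge1$. We use the same notation for operators.

Classical operators of order $a$ which do not depend on $z$ lie in $T^{a,0}$. Taylor expansion in $\xi/\kappa$ shows that $\Lambda_p(z)\in T^{0,1}$ and $(\Delta_\Sigma+1+z)^{-1}\in T^{0,-2}$. The following rules hold, and each preserves polyhomogeneity.

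**(a)** We have $T^{a,b-1}\subset T^{a-1,b}$ and $\partial_zT^{a,b}\subset T^{a,b-2}$. If $p\in T^{a,b}$ and $p^{(0)}=0$, then $p\in T^{a+1,b-1}$. For the last claim use (T2) where $|\kappa|\ge\langle\xi\rangle$; elsewhere the two classes impose the same estimates.

**(b)** Composition adds the indices and multiplies the series in (T2). Indeed, for $|\kappa|\ge1$ and $K\ge b$, the error bound in (T2) holds for all $\xi$ by (T1). All the weights involved satisfy Peetre's inequality uniformly in $z$. The usual composition theorem thus applies to every term and every remainder.

**(c)** If $p\in T^{a,b}$ and $b\le0$, then $z^{-1}(p(z)-p(0))\in T^{a+b,-2}$. Where $|\kappa|\ge\langle\xi\rangle$, estimate the two terms separately. Elsewhere write the quotient as $\int_0^1(\partial_zp)(sz)\,ds$.

Call a scalar family $Y$ *admissible of order $q$*, where $q\in\{1,2\}$, if it is polyhomogeneous in $T^{0,-q}$, has leading term $(\rho+r)^{-q}$, and satisfies $Y^{(0)}=I$.

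**Lemma 5.**

1. *$Y_1$ and $Y_2$ are admissible of orders 1 and 2. Moreover $\operatorname{res}Y_1^{(1)}=-\operatorname{res}\Lambda$ and $\operatorname{res}Y_2^{(1)}=-\operatorname{res}\Lambda-\operatorname{res}(\Delta_\Sigma\Lambda^{-1})$.*
2. *Let $Y$ be admissible, and let $u_j$ be the homogeneous term of degree $-2-j$ in the symbol of $Y^{-1}\partial_zY$. Then*
$$J_Y(z)\sim\sum_{j=0}^n\gamma_j\kappa^{n-j-2-2N}+\sum_{k\ge1}(\gamma_k'\log\kappa+\gamma_k'')\kappa^{-k-2-2N},$$
*where*
$$\gamma_j=(2\pi)^{-n}\int_\Sigma\int_{\mathbb R^n}(\partial_z^Nu_j)(y,\xi,1)\,d\xi\,dy,\qquad \gamma_1'=-\tfrac12\operatorname{res}Y^{(1)}\cdot\partial_z^Nz^{-3/2}\big|_{z=1}.$$

**Proof.** The symbol of $\Lambda_p(z)$ is $\rho I$ modulo $T^{0,0}$, and $z^{-1}(\rho-r)=(\rho+r)^{-1}$. By (c), the symbol of $B_p$ is $(\rho+r)^{-1}I$ modulo $T^{0,-2}$. The definition of $B_p$ shows that $B_p^{(0)}=I$, and that $B_0^{(1)}+\Lambda$ is a multiplication operator. This settles $Y_1$.

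The operator $C$ has order $\frac12$, and $C^*C=\Lambda^{-1/2}(\Delta_\Sigma+\Lambda^2)\Lambda^{-1/2}$. Hence $F\in T^{1,-1}$ has leading term $2r/(\rho+r)$. By (c), $Y_2\in T^{0,-2}$, with leading term

$$z^{-1}\Big(1-\frac{2r}{\rho+r}\Big)=\frac1{(\rho+r)^2}.$$

Since $F(0)=I-\Pi$, we have $Y_2^{(0)}=I$ and $Y_2^{(1)}=-C^*C$. This proves assertion (1).

Now let $Y$ be admissible of order $q$, and put $P=(\Lambda_0(z)+\Lambda)^q\in T^{0,q}$. Then $R:=I-YP$ lies in $T^{-1,0}$ and has $R^{(0)}=0$. By (a), $R\in T^{0,-1}$, and the same holds for $I-PY$. So $Y$ is invertible for large $|z|$, and

$$Y^{-1}=P\sum_{k<2K}R^k+PR^K(I-R)^{-1}R^K.$$

For large $K$, the kernel of the last term decays, with any prescribed number of derivatives, faster than any prescribed power of $\kappa$. Hence $Y^{-1}$ is polyhomogeneous in $T^{0,q}$ for large $|z|$.

The series (T2) of $Y^{-1}\partial_zY$ begins $-\frac q2\kappa^{-2}-\frac12\kappa^{-3}Y^{(1)}$. Therefore (a) gives

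$$U:=Y^{-1}\partial_zY+\tfrac q2(\Delta_\Sigma+1+z)^{-1}\in T^{1,-3},\qquad U^{(0)}=-\tfrac12Y^{(1)}.$$

The trace of $\partial_z^N(\Delta_\Sigma+1+z)^{-1}$ has its classical expansion, obtained by integrating the homogeneous terms, and has no logarithms. It remains to integrate in $\xi$ the symbol $p\sim\sum p_j$ of $\partial_z^NU\in T^{1,b}$, where $b=-3-2N$.

The remainder after $J$ terms lies in $T^{1-J,b}$. For $K<J-1-n$ we may integrate its expansion (T2) over all $\xi$. This gives a sum of powers $\kappa^{b-k}$ with error $O(|\kappa|^{b-K})$. The integral of $p_j$ over $|\xi|\le1$ also has an expansion in these powers.

Let $I_j(\kappa)=\int_{|\xi|\ge1}p_j\,d\xi$ and $e_j=n+1-j+b$. Homogeneity gives

$$(\kappa\partial_\kappa-e_j)I_j=\int_{|\xi|=1}p_j\sim\sum_{k\ge0}\kappa^{b-k}\int_{|\xi|=1}p_j^{(k)} .$$

Solving this equation, we find that $I_j$ is a multiple of $\kappa^{e_j}$ plus a series in the powers $\kappa^{b-k}$. One logarithmic term may occur, at $k=j-n-1$.

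If $j\le n$, then $e_j>b$. The homogeneous extension of $p_j$ is $O(|\xi|^{1-j})$ at the origin, so it is integrable there. The coefficient of $\kappa^{e_j}$ is then its integral over $\mathbb R^n$ at $z=1$. The term $\kappa^b\log\kappa$ arises only from $j=n+1$ and $k=0$. After integration over $\Sigma$, its coefficient is the residue of $(\partial_z^NU)^{(0)}$. This proves assertion (2). ∎

**Proof of Lemma 3.** We recover $T$ from $\widehat T$ by

$$(-t)^NT(t)=\frac1{2\pi i}\int e^{tz}\,\widehat T(z)\,dz.$$

The contour consists of the rays $\arg z=\pm3\pi/4$, joined by an arc of $|z|=1/t$. Lemmas 4 and 5 now give the asymptotic series. Note that $T_S$ corresponds to $J_{Y_2}-J_{Y_1}$, up to the term $e^{-t}-1=O(t)$. The coefficient of $t^{1/2}\log t$ produced by $J_Y$ is $\frac1{2\sqrt\pi}\operatorname{res}Y^{(1)}$, which gives $b_1'$.

The proof of Lemma 5 expands the kernel pointwise on the diagonal. For $j\le n$, the integrand of $b_j$ is therefore independent of the coordinates. Compute it at a point of $\Sigma$ in boundary normal coordinates centred there. Composition, adjoints, inversion and complex powers all preserve the polynomial dependence of homogeneous terms on the jets of the metric. So the integrand is a universal $O(n)$-invariant polynomial of weight $j$ in the curvature, the second fundamental form and their covariant derivatives.

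By Weyl's theorem, the invariants of weight 1 are spanned by $L_{aa}$. Those of weight 2 are spanned by $\tau_\Sigma$, $\mathrm{Ric}_{mm}$, $L_{aa}L_{bb}$ and $L_{ab}L_{ab}$. ∎

Three special cases determine the constants. Upper signs refer to the Stokes problem and lower signs to the buckling problem. Statements about $c_2,\dots,c_5$ assume $m\ge3$.

**Lemma 6.**

1. *We have $c_0=-\frac\beta2$ and $c_2=-\frac{n\beta}{12(n-1)}$.*
2. *We have*

   2a) $c_1=\frac{\sqrt\pi\beta}4\mp\frac1{2n\sqrt\pi}$,

   2b) $c_3=\frac\beta2-\frac1{4n}$ *for the Stokes problem and* $c_3=\frac1{4n}$ *for the buckling problem,*

   2c) $nc_4+c_5=\pm\frac{n-1}{4n}-\frac{(2n-1)\beta}{24}$.
3. *We have $c_4+c_5=\frac{\beta}{8(n+2)}$.*

**Remark.** Relations (2c) and (3) determine $c_4$ and $c_5$. The complete list is:

| | Stokes | Buckling |
|---|---|---|
| $c_0$ | $-\frac\beta2$ | $-\frac\beta2$ |
| $c_1$ | $\frac{\sqrt\pi\beta}4-\frac1{2n\sqrt\pi}$ | $\frac{\sqrt\pi\beta}4+\frac1{2n\sqrt\pi}$ |
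| $c_2$ | $-\frac{n\beta}{12(n-1)}$ | $-\frac{n\beta}{12(n-1)}$ |
| $c_3$ | $\frac\beta2-\frac1{4n}$ | $\frac1{4n}$ |
| $c_4$ | $\frac1{4n}-\frac{(2n^2+3n+1)\beta}{24(n-1)(n+2)}$ | $-\frac1{4n}-\frac{(2n^2+3n+1)\beta}{24(n-1)(n+2)}$ |
| $c_5$ | $-\frac1{4n}+\frac{(2n^2+6n-2)\beta}{24(n-1)(n+2)}$ | $\frac1{4n}+\frac{(2n^2+6n-2)\beta}{24(n-1)(n+2)}$ |

Insert these values in Lemma 3, use the Gauss equation $\tau_\Sigma=\tau-2\,\mathrm{Ric}_{mm}+L_{aa}L_{bb}-L_{ab}L_{ab}$, and add the coefficients in equation (1). This gives Theorem 1, except for the example in assertion (5), which is covered by the next proof.

**Proof of (1).** Let $M$ be the product of $[0,1]$ with a closed connected manifold. Let $\Delta'$ be $\Delta_\Sigma$ plus the projection on its kernel. The homogeneous terms of $\Lambda_p(z)$ are those of the square root of $z$ plus the tangential Laplacian, and $G$ intertwines the tangential Laplacians. Hence $Y_q$ has the same homogeneous terms as

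$$\big((\Delta'+z)^{1/2}+\Delta'^{1/2}\big)^{-q}.$$

This family is admissible, by the argument used for $Y_1$. By Lemma 5 we may use it to compute $b_j$ for $j\le n$. We have

$$\partial_z\log(\rho+r)=\frac{1-r/\rho}{2z}=\frac12\int_0^\infty e^{-tz}\operatorname{erfc}(r\sqrt t)\,dt.$$

For both problems, these $b_j$ are therefore coefficients of $-\frac12\operatorname{Tr}\operatorname{erfc}\sqrt{t\Delta'}$. The Mellin transform of this function is

$$-\frac{\Gamma(s+\frac12)}{2\sqrt\pi\,s}\,\zeta_{\Delta'}(s).$$

For $s\ge0$, its coefficient of $t^{-s}$ is thus $-\Gamma(s+\frac12)/(2\sqrt\pi\,\Gamma(s+1))$ times that of

$$\operatorname{Tr}e^{-t\Delta_\Sigma}\sim(4\pi t)^{-n/2}\int_\Sigma\Big(1+\frac t6\tau_\Sigma+\cdots\Big).$$

At $s=n/2$ this factor is $-\beta/2$. At $s=n/2-1$ it is $-n\beta/(2(n-1))$. Assertion (1) follows.

On a product, both residues in Theorem 1 (5) equal $\operatorname{res}\Delta_\Sigma^{1/2}$. The heat trace of $S^3$ is asymptotic to $\frac{\sqrt\pi}4t^{-3/2}e^t$, which has a non-zero $t^{1/2}$ term. So its zeta function has a pole at $-\frac12$, and this residue is non-zero. ∎

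**Proof of (2).** In the two remaining cases the boundary consists of flat tori and all the operators are Fourier multipliers. We first record how to read off the coefficients.

Let $r=|\xi|$ and $v:=r/\rho$. By Lemma 4, the multiplier to be studied is $B_0$ for $T_B$, and $Y_2/Y_1=\mathcal M/\Lambda$ for $T_S$. Write its logarithm as $y_0+y_1+y_2+\cdots$. Here $y_0=-\log(\rho+r)$, and $y_j$ is homogeneous of degree $-j$ for $j\ge1$. By Lemma 5, $b_j=(4\pi)^{-n/2}\langle y_j\rangle\operatorname{vol}\Sigma$ for $1\le j\le n$, where $\langle\cdot\rangle$ is linear. The identity

$$\partial_z\rho^{-i}=-\frac1{\Gamma(i/2)}\int_0^\infty t^{i/2}e^{-t(r^2+z)}\,dt$$

and a Gaussian integration in $\xi$ give

$$\langle r^{-j}v^i\rangle=-\frac{\Gamma((n+i-j)/2)}{\Gamma(n/2)\,\Gamma(i/2)}.$$

A factor depending only on $\xi/r$ is replaced by its mean over the sphere. In particular,

$$\begin{gathered}
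\langle v/r\rangle=-\tfrac1{\sqrt\pi},\qquad\langle v^2/r\rangle=-\tfrac{\sqrt\pi\,n\beta}2,\\
\langle v^i/r^2\rangle=-\tfrac{n\beta}{n-1},\ \ -1,\ \ -n\beta,\ \ -\tfrac n2,\ \ -\tfrac{n(n+1)\beta}3\qquad(i=1,\dots,5).
\end{gathered}\tag4$$

We shall also use

$$\frac{v^i-1}{\rho-r}=-\frac{v+\dots+v^i}{r}.\tag5$$

Let $M=[0,1]\times\mathbb T^n$ with metric $dx^2+f(x)^2|dy|^2$. Assume $f(1-x)=f(x)$, $f(0)=1$, $f'(0)=-b$ and $f''(0)=a$. Then $L$ is $b$ times the identity, $\mathrm{Ric}_{mm}=-na$, and $\tau_\Sigma=0$. We work at $x=0$; the other end changes the multipliers only by exponentially small terms.

For $e\in\mathbb R$, let $\psi$ be the solution, decaying away from $x=0$, of

$$f^{-e}(f^e\psi')'=(r^2f^{-2}+z)\psi.\tag6$$

The function $\lambda=-\psi'/\psi$ satisfies $\lambda^2-\lambda'-e(f'/f)\lambda=r^2f^{-2}+z$. Solving by homogeneous terms, we find that its value at $x=0$ is

$$\lambda^{(e)}(z)=\rho+\frac b2(v^2-e)+\frac1\rho\Big\{\frac a4(e-v^2)+\frac{b^2}8(e^2-2e+6v^2-5v^4)\Big\}+\cdots.\tag7$$

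Put $B^{(e)}:=z^{-1}(\lambda^{(e)}(z)-\lambda^{(e)}(0))$. Equations (5) and (7) give

$$\begin{aligned}
\log B^{(e)}={}&-\log(\rho+r)-\frac b{2r}(v+v^2)+\frac a{4r^2}\big((1-e)v+v^2+v^3\big)\\
&+\frac{b^2}{8r^2}\big(-(e-1)^2v-2v^2-3v^3+4v^4+5v^5\big)+\cdots.
\end{aligned}\tag8$$

For the buckling problem, $B_0=B^{(n)}$. By (4),

$$\langle y_1\rangle=\frac b2\Big(\frac1{\sqrt\pi}+\frac{\sqrt\pi\,n\beta}2\Big),\qquad
\langle y_2\rangle=-\frac a4-b^2\Big(\frac{n-1}4+\frac{n(2n-1)\beta}{24}\Big).\tag9$$

For the Stokes problem let $\varphi=e^{i\xi\cdot y}$, and consider

$$\omega=f^{-n}\psi\,\varphi\,dx+r^{-2}f^{2-n}\psi'\,d\varphi .$$

This form is coclosed. The $dx$ component of $(\Delta+z)\omega$ vanishes exactly when $\psi$ solves (6) with $e=2-n$. The other component then vanishes too, since $(\Delta+z)\omega$ is coclosed.

Write $K_1(z)G\varphi=\alpha\,dK_0(z)\varphi+\omega$. Applying $\delta$ shows that $\mathcal M=\alpha$. With $\lambda=\lambda^{(n)}(z)$ and $\tilde\lambda=\lambda^{(2-n)}(z)$, the boundary conditions are

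$$\alpha-r^{-2}\tilde\lambda\,\psi(0)=1,\qquad-\alpha\lambda+\psi(0)=-\Lambda .$$

At $z=0$, the form $dK_0(0)\varphi$ is itself of the type $\omega$. This shows that $\Lambda\,\lambda^{(2-n)}(0)=r^2$. Solving for $\alpha$ gives

$$\frac{\mathcal M}\Lambda=B^{(2-n)}\cdot\frac z{\lambda\tilde\lambda-r^2}.$$

By (7) and the identity $z=\rho^2(1-v^2)$,

$$\frac{\lambda\tilde\lambda-r^2}z=1-\frac b\rho+\frac{\frac a2+b^2v^2}{\rho^2}+\cdots.$$

So $\log(\mathcal M/\Lambda)$ is the series (8) with $e=2-n$, plus

$$\frac{bv}r+\frac1{r^2}\Big\{-\frac a2v^2+b^2\Big(\frac{v^2}2-v^4\Big)\Big\}+\cdots.$$

By (4),

$$\langle y_1\rangle=\frac b2\Big(-\frac1{\sqrt\pi}+\frac{\sqrt\pi\,n\beta}2\Big),\qquad
\langle y_2\rangle=\frac a4(1-2n\beta)+b^2\Big(\frac{n-1}4-\frac{n(2n-1)\beta}{24}\Big).\tag{10}$$

On the other hand, Lemma 3 gives $\langle y_1\rangle=nb\,c_1$ and $\langle y_2\rangle=-na\,c_3+nb^2(nc_4+c_5)$. Comparison with (9) and (10) proves assertion (2). ∎

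**Proof of (3).** As in [GK], we use a product with the disc. Let $M=B^2\times\mathbb T^{m-2}$. Then $L_{aa}L_{bb}=L_{ab}L_{ab}=1$ and $\tau_\Sigma=\mathrm{Ric}_{mm}=0$, so $\langle y_2\rangle=c_4+c_5$.

Consider the mode $e^{i\ell\theta+i\eta\cdot y}$. Put $r^2=\ell^2+|\eta|^2$ and $h=\ell^2/r^2$. The spherical means of $h$ and $h^2$ are $1/n$ and $3/(n(n+2))$.

The multiplier of $\Lambda_0(z)$ is $\lambda=xI_\ell'(x)/I_\ell(x)$, where $x^2=|\eta|^2+z$. It satisfies $x\lambda'+\lambda^2=\rho^2$, which yields the uniform expansion

$$\lambda=\rho-\frac{1-hv^2}2+\frac{-1+6hv^2-5h^2v^4}{8\rho}+\cdots.$$

By (5), the terms of $\log B_0$ are $y_1=-\frac h{2r}(v+v^2)$ and

$$y_2=\frac1{r^2}\Big\{\frac v8-\frac{3h}4(v+v^2+v^3)+\frac{h^2}8(5v+4v^2+3v^3+4v^4+5v^5)\Big\}.$$

By (4),

$$\begin{aligned}
\langle y_2\rangle={}&-\frac{n\beta}{8(n-1)}+\frac3{4n}\Big(1+\frac{n^2\beta}{n-1}\Big)\\
&-\frac3{8n(n+2)}\Big(2n+4+\frac{n(5n^2+9n+1)\beta}{3(n-1)}\Big)=\frac\beta{8(n+2)}.
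\end{aligned}$$

This settles the buckling problem.

For the Stokes problem, note that $\Delta$ acts separately on the Cartesian components of a 1-form. The divergence-free form $K_1(0)G\varphi$ has the same boundary values as $K_1(z)G\varphi$. So $\mathcal M\varphi$ is the outward normal component of $B_0G\varphi$, with $B_0$ applied to each Cartesian component.

The boundary value of $(\partial_1\pm i\partial_2)K_0(0)\varphi$ is $(\Lambda\mp\ell)e^{\pm i\theta}\varphi$. Writing $B[\ell]$ for the multiplier of $B_0$, we obtain

$$\frac{\mathcal M}\Lambda=\frac{B[\ell+1]+B[\ell-1]}2-\frac\ell\Lambda\cdot\frac{B[\ell+1]-B[\ell-1]}2 .$$

Let a prime denote $\partial_\ell$ at fixed $\eta$ and $z$. Then

$$\frac\ell\Lambda=\frac\ell r\Big(1+\frac{1-h}{2r}+\cdots\Big),\qquad y_0'=-\frac{\ell v}{r^2},\qquad y_0''=\frac{-v+hv+hv^3}{r^2},$$

$$\frac\ell r\,y_1'=\frac1{r^2}\Big\{-h(v+v^2)+\frac{h^2}2(2v+v^2+v^3+2v^4)\Big\}.$$

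By Taylor's formula, the term of degree $-2$ in $\log(\mathcal M/\Lambda)-\log B_0$ is

$$-\frac\ell r\,y_1'-\frac{\ell(1-h)}{2r^2}\,y_0'+\frac12y_0''+\frac{1-h}2(y_0')^2,$$

which equals

$$\frac1{r^2}\Big\{-\frac v2+h\Big(2v+\frac32v^2+\frac12v^3\Big)-h^2\Big(\frac32v+v^2+\frac12v^3+v^4\Big)\Big\}.$$

By (4), its contribution is

$$\frac{n\beta}{2(n-1)}-\Big(\frac{2\beta}{n-1}+\frac3{2n}+\frac\beta2\Big)+\Big(\frac{3\beta}{2(n-1)}+\frac3{2n}\Big)=0 .$$

Thus $c_4+c_5$ is the same for both problems. This completes the proofs of Lemma 6 and Theorem 1. ∎

**Proof of Corollary 2.** The leading power of $t$ determines $m$. The constants multiplying $\operatorname{vol}M$, $\operatorname{vol}\Sigma$ and $\int_\Sigma L_{aa}$ in Theorem 1 are non-zero for every $m\ge2$. Assertion (1) follows from this and the equality case of the isoperimetric inequality.

If $m=2$, then $\beta=2/\pi$ and $\int_\Sigma L_{aa}=2\pi(1-b)$. This gives assertion (2).

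If $m=3$, then $\beta=\frac12$, and

$$a_3(S)=\frac1{384\pi}\int_\Sigma(10L_{ab}L_{ab}-7L_{aa}L_{bb}),\qquad a_3(B)=\frac3{512\pi}\int_\Sigma(14L_{ab}L_{ab}-13L_{aa}L_{bb}).$$

Substitute $L_{ab}L_{ab}=(k_1-k_2)^2+2k_1k_2$ and $L_{aa}L_{bb}=(k_1-k_2)^2+4k_1k_2$, and apply the Gauss–Bonnet theorem. This gives the stated constant terms, whose linear parts in $(W,\chi)$ are independent. For connected $\Sigma$ of genus $g$, we have $\chi=2-2g$, so $W$ and $g$ both enter with positive coefficients. ∎

## References

[Ba] K. I. Babenko, *On the asymptotic behavior of the eigenvalues of linearized Navier–Stokes equations*, Soviet Math. Dokl. 25 (1982).

[BG] T. Branson and P. Gilkey, *The asymptotics of the Laplacian on a manifold with boundary*, Comm. Partial Differential Equations 15 (1990).

[BLPS] D. Buoso, P. Luzzini, L. Provenzano and J. Stubbe, *On the spectral asymptotics for the buckling problem*, J. Math. Phys. 62 (2021); arXiv:2104.11686.

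[BFK] D. Burghelea, L. Friedlander and T. Kappeler, *Meyer–Vietoris type formula for determinants of elliptic differential operators*, J. Funct. Anal. 107 (1992).

[CFLV] M. Capoferri, L. Friedlander, M. Levitin and D. Vassiliev, *Two-term spectral asymptotics in linear elasticity*, J. Geom. Anal. 33 (2023).

[DGK] J. S. Dowker, P. Gilkey and K. Kirsten, *Heat asymptotics with spectral boundary conditions*, Contemp. Math. 242 (1999).

[Fr] L. Friedlander, *Remarks on the membrane and buckling eigenvalues*, Mosc. Math. J. 4 (2004).

[GK] P. Gilkey and K. Kirsten, *Heat asymptotics with spectral boundary conditions II*, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003).

[G1] G. Grubb, *Spectral asymptotics for the "soft" selfadjoint extension of a symmetric elliptic differential operator*, J. Operator Theory 10 (1983).

[G2] G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.

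[GS] G. Grubb and R. Seeley, *Weakly parametric pseudodifferential operators and Atiyah–Patodi–Singer boundary problems*, Invent. Math. 121 (1995).

[GSo] G. Grubb and V. A. Solonnikov, *Boundary value problems for the nonstationary Navier–Stokes equations treated by pseudo-differential methods*, Math. Scand. 69 (1991).

[Ko] A. N. Kozhevnikov, *On the operator of the linearized steady-state Navier–Stokes problem*, Math. USSR-Sb. 53 (1986).

[LU] J. M. Lee and G. Uhlmann, *Determining anisotropic real-analytic conductivities by boundary measurements*, Comm. Pure Appl. Math. 42 (1989).

[L1] G. Liu, *The geometric invariants for the spectrum of the Stokes operator*, Math. Ann. 382 (2022); see also arXiv:1410.4279.

[L2] G. Liu, *Eigenvalue inequalities and three-term asymptotic formulas of the heat traces for the Lamé operator and Stokes operator*, arXiv:2406.17060.

[Me] G. Métivier, *Valeurs propres d'opérateurs définis par la restriction de systèmes variationnels à des sous-espaces*, J. Math. Pures Appl. 57 (1978).

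[Se] J. Seiler, *Parametric pseudodifferential operators with point-singularity in the covariable*, Ann. Global Anal. Geom. 61 (2022).
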